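\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\eps}{\varepsilon}

\title{A Tverberg-type problem of Kalai: The optimal bound in high dimensions, and the cost of many parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_r(d,s)$ be the smallest $n$ such that any $n$ points in $\R^d$ can be split into $r$ parts so that, whenever each part is covered by a union of $s$ convex sets, the $r$ unions have a common point. Chen, Ge, Shu, Wang and Xu proved that $f_r(d,s)>s^r$ for $d\ge 2r-2$. After further work of Ge, Shu and Xu, the best bounds for $d\ge\max\{2r-2,r+2\}$ were $\Omega(ds^r\log s)$ and $O(r^3ds^r\log s)$. We improve both, and show that in this range
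\[
 f_r(d,s)=\Theta(rd\,s^r\log s)
\]
with absolute constants, as soon as $\log s\ge\log^3 r$. For all $s\ge2$ the formula is correct within a factor $O(\log^3r)$. The lower bound comes from a colored version of the rectangle systems used in lower bounds for $\eps$-nets. The upper bound combines an encoding argument with a linear sketch from the theory of data streams.

We also show that in every fixed dimension $d\ge2$, for all $r\ge d$ and $s\ge2$, the order of $f_r(d,s)$ is $r^{d+1}s^d$ up to a factor $\log(rs)$.
\end{abstract}

\section{Introduction}
\subsection{Background}
By Tverberg's theorem~\cite{Tverberg}, any $(r-1)(d+1)+1$ points in $\R^d$ can be divided into $r$ parts so that any convex sets containing the respective parts have a common point. In the 1970s Kalai asked what happens, for two parts, if the convex sets are replaced by unions of a few convex sets; see~\cite[Problem~6.6]{BK}.

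Call a set \emph{$s$-convex} if it is a union of at most $s$ convex sets, which we call its \emph{pieces}. Following Alon and Smorodinsky~\cite{AS}, we write $f_r(d,s)=f_r(d,s,\ldots,s)$ for the smallest $n$ such that each set $P$ of $n$ points in $\R^d$ has a partition $P=P_1\sqcup\cdots\sqcup P_r$ for which all $s$-convex sets $C_k\supseteq P_k$ satisfy $\bigcap_{k=1}^rC_k\ne\emptyset$. Thus $f_r(d,1)$ has order $rd$, and the problem is to find the corresponding formula for $s\ge 2$. Logarithms are to base $2$, and constants are absolute unless a subscript indicates otherwise.

\subsection{Previous results}
Alon and Smorodinsky~\cite{AS} proved that $f_r(d,s)=O(dr^2\log r\cdot s^r\log(s^r))$ for $s\ge2$, and asked whether a bound polynomial in $r,d,s$ holds. Chen, Ge, Shu, Wang and Xu gave a negative answer.

\begin{theorem}[\cite{CGSWX}]\label{thm:source}
If $r\ge2$, $s\ge1$ and $d\ge 2r-2$, then $f_r(d,s)>s^r$.
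\end{theorem}

They also described a refinement to $(d-2r+4)s^r$. The best bounds that we know of are the following ones of Ge, Shu and Xu. Colorful versions appear in their paper and in the work of Keller and Smorodinsky~\cite{KS}.

\begin{theorem}[\cite{GSX}]\label{thm:GSX}
Let $r,d,s\ge2$.
\begin{enumerate}
\item[\textup{(1)}] If $d\ge r+2$, then $f_r(d,s)=\Omega\big((d-r+2)s^r\log s\big)$ and $f_r(d,s)=O(r^3ds^r\log s)$.
\item[\textup{(2)}] If $r\ge d$, then $f_r(d,s)>s^d$. If $r>d$, then $f_r(d,s)=O_d\big(r^{d+2}s^{d+1}\log(rs)\big)$.
\item[\textup{(3)}] $f_2(2,s)=\Theta(s^2)$.
\end{enumerate}
\end{theorem}

Part (1) settles the growth in $s$ for fixed $r$ and $d\ge r+2$. It leaves a gap of order at least $r^3$, and neither of its bounds has the factor $rd$ of Tverberg's theorem.

\subsection{Our contributions}
We show that neither bound is tight. First, the lower bound can be multiplied by $r$.

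\begin{theorem}\label{thm:lower}
For all $r,s\ge2$ and $d\ge r+3$,
\[
 f_r(d,s)>2^{-18}\,r(d-r)\,s^r\log s.
\]
\end{theorem}

Second, the upper bound can be divided by essentially $r^2$.

\begin{theorem}\label{thm:upper}
For all $r,s\ge2$ and $d\ge1$,
\[
 f_r(d,s)=O\big(rd\,s^r(\log s+\log^3r)\big).
\]
\end{theorem}

Together they give the optimal form of Theorem~\ref{thm:source}.

\begin{theorem}\label{thm:main}
Let $r,s\ge2$ and $d\ge\max\{2r-2,r+2\}$. If $\log s\ge\log^3r$, then
\[
 f_r(d,s)=\Theta(rd\,s^r\log s).
\]
Without the condition on $s$, the lower bound still holds, and the upper bound holds up to a factor $\log^3r$.
\end{theorem}

Indeed, if $d\ge r+3$ then $d-r\ge d/4$, and Theorem~\ref{thm:lower} applies. If $d=r+2$ then $r\le4$, and the lower bound is in Theorem~\ref{thm:GSX}(1). Of the pairs $(r,d)$ in Theorem~\ref{thm:source}, only $(2,2)$, $(2,3)$ and $(3,4)$ are excluded, and Theorem~\ref{thm:GSX}(3) shows that some exclusion is necessary.

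When the number of parts exceeds the dimension, the dependence on $r$ is quite different. We determine its exponent by improving both bounds of Theorem~\ref{thm:GSX}(2).

\begin{theorem}\label{thm:many}
For all $r\ge d\ge2$ and $s\ge2$,
\[
 \Big\lfloor\frac r{2d}\Big\rfloor^{d+1}(s-1)^d<f_r(d,s)\le O\Big(d^3\,r\binom rd s^d\log(rs)\Big).
\]
Consequently $c_d\,r^{d+1}s^d\le f_r(d,s)\le c'_d\,r^{d+1}s^d\log(rs)$ for some $c_d,c'_d>0$ depending only on $d$.
\end{theorem}

For $r<2d$, the lower bound in the last sentence comes from Theorem~\ref{thm:GSX}(2).

\section{Colored rectangles and $f_r(d,s)=\Omega(r(d-r)s^r\log s)$}
In this section we prove Theorem~\ref{thm:lower}. We first reduce it to a construction in $\R^4$ in which only one part uses more than one piece.

\subsection{Notation and some geometric facts}\label{sec:facts}
We identify a partition of $P$ with a coloring $\chi:P\to[r]$, where $P_k=\chi^{-1}(k)$. A finite set $P$ is \emph{$(s_1,\ldots,s_r)$-shattered} if for every coloring there are $s_k$-convex sets $C_k\supseteq P_k$ with $\bigcap_kC_k=\emptyset$. This property passes to subsets, so $f_r(d,s)-1$ is the largest size of an $(s,\ldots,s)$-shattered subset of $\R^d$. By shrinking the pieces, we may always assume that $C_k=A_{k,1}\cup\cdots\cup A_{k,s_k}$, where each $A_{k,i}$ is the convex hull of a possibly empty subset of $P_k$.

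\begin{lemma}\label{lem:join}
If $P\subseteq\R^d$ and $P'\subseteq\R^{d'}$ are $(s_1,\ldots,s_r)$-shattered, then so is some set of $|P|+|P'|$ points in $\R^{d+d'+1}$.
\end{lemma}
\begin{proof}
Embed the two spaces by $x\mapsto(x,0,0)$ and $x'\mapsto(0,x',1)$. Given a coloring, choose pieces $A_{k,i}$ for $P$ and $A'_{k,i}$ for $P'$, and use the convex hull of their images as the $i$th piece of color $k$. If $(x,x',t)$ lies in this hull, then either $t<1$ and $x/(1-t)\in A_{k,i}$, or $t=1$ and $x'\in A'_{k,i}$. So a point covered by all colors would give such a point for $P$ or for $P'$.
\end{proof}

As in~\cite{GSX}, each further dimension will give a factor $s$. We use the following lifting. Given a finite set $P\subseteq\R\times\R^{d-1}$ and an integer $m\ge1$, apply an affine bijection so that all first coordinates lie in $[0,\eps]$, where $\eps=1/(4m^2)$. For $j\in[m]$ put
\[
 P^j=\{(t,y,2jt-j^2):(t-j,y)\in P\}\subseteq\R^{d+1},\qquad F_j(t,y,z)=z-2jt+j^2 .
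\]
Then $P^j$ is an affine copy of $P$ in the hyperplane $H_j=\{F_j=0\}$. We call $\bigcup_{j=1}^mP^j$ the \emph{$m$-fold lift} of $P$. At a point of $P^{j'}$ with first coordinate $j'+u$, the value of $F_j$ is $(j'-j)^2+2(j'-j)u$. Hence
\begin{equation}\label{eq:face}
 1/2\le F_j\le m^2\quad\text{on $P^{j'}$, for all }j'\ne j .
\end{equation}
In particular, if $A^j$ is the convex hull of a subset of $P^j$ for each $j$, then
\begin{equation}\label{eq:merge}
 \Conv(A^1\cup\cdots\cup A^m)\cap H_j=A^j .
\end{equation}

\begin{lemma}\label{lem:lift}
If $P$ is $(s_1,\ldots,s_r)$-shattered and $\ell\in[r]$, then the $m$-fold lift of $P$ is $(s_1,\ldots,ms_\ell,\ldots,s_r)$-shattered.
\end{lemma}
\begin{proof}
Given a coloring, choose pieces $A^j_{k,i}$ for each copy $P^j$. For color $\ell$, keep all $ms_\ell$ pieces. For $k\ne\ell$, use the $s_k$ pieces $\Conv(\bigcup_jA^j_{k,i})$. A point covered by color $\ell$ lies in some $H_j$. By~\eqref{eq:merge}, no point of $H_j$ is covered by all colors.
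\end{proof}

\subsection{Geometric viewpoint of the construction}
Kupavskii, Mustafa and Pach~\cite{KMP}, building on Pach and Tardos~\cite{PT}, constructed $\Omega(s\log s)$ axis-parallel rectangles such that every subfamily can be pierced by $s$ points that avoid the other rectangles. Rectangles can be turned into points of $\R^4$, and piercing points into halfspaces. This is how Csik\'os, Kupavskii and Mustafa~\cite{CKM} bound the VC-dimension of unions of halfspaces, and it is the source of the logarithm in the lower bound of Theorem~\ref{thm:GSX}(1).

To gain a factor $r$, we replace each point by a tiny cluster of about $r/2$ points. A cluster misses about half of the colors, and a halfspace is a safe piece of color $1$ if all clusters in it miss a common color. The difficulty is that different clusters miss different colors. Treating one missing color at a time would take about $\log r$ rounds, each with $s$ new halfspaces. Instead, we give each piercing point its own color, and build the rectangles so that every rectangle can be reached by a point of a suitable color.

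\subsection{Selection of rectangles}
A \emph{rectangle} is a product of two intervals of integers, and families of rectangles are indexed families. A permutation $\pi$ \emph{meets} a rectangle if some point $(x,\pi(x))$ lies in it.

\begin{defn}
Let $\alpha>0$. A family $\mathcal R$ of rectangles in $[m]^2$ is an \emph{$(m,t,\alpha)$-system} if the following holds. Let $\Gamma$ be a set of size $t$, and for each $R\in\mathcal R$ let $M_R\subseteq\Gamma$ be either empty or of size at least $\alpha t$. Then there are permutations $\pi_\gamma$ of $[m]$, for $\gamma\in\Gamma$, such that
\begin{enumerate}
\item[(i)] if $\pi_\gamma$ meets $R$, then $\gamma\in M_R$;
\item[(ii)] if $M_R\ne\emptyset$, then some $\pi_\gamma$ meets $R$.
\end{enumerate}
\end{defn}

The single rectangle $\{(1,1)\}$ is a $(2,t,\alpha)$-system for all $t$ and $\alpha$: use the identity for one element of $M_R$, if there is one, and the transposition for all other $\gamma$. The permutations in a system have $mt$ points in total, so we want $|\mathcal R|/(mt)$ to be large. Our first operation doubles this ratio.

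\begin{lemma}\label{lem:series}
If there is an $(m,t,\alpha)$-system of size $N$, then there is an $(m^2,t,\alpha)$-system of size $2mN$.
\end{lemma}
\begin{proof}
Write the two coordinates as pairs $x=(x_1,x_2)$ and $y=(y_1,y_2)$ in $[m]^2$. Order them lexicographically, with $x_2$ the leading digit of $x$ and $y_1$ the leading digit of $y$. For each $u\in[m]$ and each rectangle $R$ of the given system, take
\[
 R'_u=\{(x,y):x_2=u,\ (x_1,y_1)\in R\},\qquad R''_u=\{(x,y):y_1=u,\ (x_2,y_2)\in R\}.
\]
These are rectangles in the chosen orders. Given the sets $M$, apply the given system separately to each family $\{R'_u\}_R$ and each family $\{R''_u\}_R$. We get permutations $\pi'_{\gamma,u}$ and $\pi''_{\gamma,u}$ of $[m]$. Define $\pi_\gamma(x)=y$ by
\[
 y_1=\pi'_{\gamma,x_2}(x_1),\qquad y_2=\pi''_{\gamma,y_1}(x_2).
\]
This is a composition of two bijections $(x_1,x_2)\mapsto(y_1,x_2)\mapsto(y_1,y_2)$. It meets $R'_u$ exactly when $\pi'_{\gamma,u}$ meets $R$, and it meets $R''_u$ exactly when $\pi''_{\gamma,u}$ meets $R$. So (i) and (ii) hold.
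\end{proof}

The second operation keeps the ratio and increases $t$, at a small cost in $\alpha$.

\begin{lemma}\label{lem:parallel}
Let $\eta>0$. If there is an $(m,t,\alpha)$-system of size $N$ and $16Ne^{-2\eta^2t}<1$, then there is a $(4m,4t,\alpha+\eta)$-system of size $16N$.
\end{lemma}
\begin{proof}
Divide $[4m]$ into four intervals of length $m$, indexed by $\mathbb Z_4$. Put a translate of the given system in each of the $16$ resulting squares $(u,v)\in\mathbb Z_4^2$. Given $\Gamma$ and the sets $M_R$, partition $\Gamma$ uniformly at random into sets $\Gamma_c$ of size $t$, for $c\in\mathbb Z_4$. For $R$ in the square $(u,v)$, put $M'_R=M_R\cap\Gamma_{v-u}$. If $M_R\ne\emptyset$, then Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} gives $\Pr[|M'_R|<\alpha t]\le e^{-2\eta^2t}$. Fix a partition for which none of these events occurs.

In the square $(u,v)$, apply the given system to $\Gamma_{v-u}$ and the sets $M'_R$. Each $\gamma\in\Gamma_c$ receives a bijection from interval $u$ to interval $u+c$, for every $u$. These four bijections form the required permutation $\pi_\gamma$.
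\end{proof}

Alternating the two operations keeps $t$ far above $\log|\mathcal R|$, so the costs in $\alpha$ have a bounded sum.

\begin{prop}\label{prop:rect}
For every $s\ge2$ there is a family $\mathcal R$ of at least $2^{-14}s\log s$ rectangles in a finite grid with the following property. Let $K$ be a nonempty finite set, and for each $R\in\mathcal R$ let $M_R\subseteq K$ be either empty or of size at least $|K|/2$. Then there are at most $s$ grid points $z_i$, not necessarily distinct, and elements $k_i\in K$, such that $z_i\in R$ implies $k_i\in M_R$, and every $R$ with $M_R\ne\emptyset$ contains some $z_i$.
\end{prop}
\begin{proof}
For $s<512$ one rectangle is enough, so let $s\ge512$. For $j\ge0$ put
\[
 m_j=\frac{8^{2^j}}4,\qquad t_j=256\cdot4^j,\qquad N_j=\frac{8^jm_j}2,\qquad \eta_j=\frac{2^{-j/2}}8,\qquad \alpha_j=\frac1{16}+\sum_{i<j}\eta_i .
\]
Then $m_0=2$, $N_0=1$, $m_{j+1}=4m_j^2$, $N_{j+1}=32m_jN_j$ and $\alpha_j<1/2$. Moreover,
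\begin{equation}\label{eq:union}
 N_{j+1}e^{-2\eta_j^2t_j}\le 8^{3\cdot2^j}e^{-8\cdot2^j}<1 .
\end{equation}
Applying Lemma~\ref{lem:series} and then Lemma~\ref{lem:parallel} at each step, we obtain by induction an $(m_j,t_j,\alpha_j)$-system of size $N_j$ for every $j$.

This system has the required property with $S_j:=m_jt_j$ points. Indeed, choose a uniformly random map $g:[t_j]\to K$. Since $\alpha_j+\eta_j<1/2$, Hoeffding's inequality and~\eqref{eq:union} show that, with positive probability, $|g^{-1}(M_R)|\ge\alpha_jt_j$ for all nonempty $M_R$. Apply the definition of a system to the sets $g^{-1}(M_R)$, and attach the element $g(\gamma)$ to each point $(x,\pi_\gamma(x))$.

As $S_0=512$, there is a largest $j$ with $S_j\le s$. Then $\log s<\log S_{j+1}=6\cdot2^j+2j+8\le14\cdot2^j$. Take $\lfloor s/S_j\rfloor$ translates of the $j$th system in disjoint squares. Since $N_j/S_j=2^j/512$, they have at least $s2^j/1024\ge2^{-14}s\log s$ rectangles in total.
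\end{proof}

\subsection{Selection of points and disjointness}
\begin{prop}\label{prop:four}
For all $r,s\ge2$, some set of at least $2^{-15}rs\log s$ points in $\R^4$ is $(s,1,\ldots,1)$-shattered.
\end{prop}
\begin{proof}
Take $\mathcal R$ from Proposition~\ref{prop:rect}. We pass to $\R^4$ as in~\cite{CKM,PT}. For $R=[a,b]\times[a',b']$ and a grid point $z=(x,y)$, put
\[
 q_R=(5^a,5^{-b},5^{a'},5^{-b'}),\qquad h_z(q)=5^{-x}q_1+5^xq_2+5^{-y}q_3+5^yq_4-\tfrac92 .
\]
Then $h_z(q_R)\le-1/2$ if $z\in R$, and $h_z(q_R)\ge1/2$ otherwise. Let $P$ be a union of disjoint clusters $Q_R$ of $\lceil r/2\rceil$ points each, where $Q_R$ is so close to $q_R$ that each of the finitely many functions $h_z$ has the same sign on $Q_R$ as at $q_R$.

Consider any coloring of $P$, and let $K=\{2,\ldots,r\}$. If $Q_R$ has no point of color $1$, put $M_R=\emptyset$. Otherwise let $M_R$ consist of the colors of $K$ that do not occur in $Q_R$. In this case at most $\lceil r/2\rceil-1\le|K|/2$ colors of $K$ occur, so $|M_R|\ge|K|/2$. Take $z_i$ and $k_i$ from Proposition~\ref{prop:rect}, and set
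\[
 C_1=\bigcup_i\{h_{z_i}<0\},\qquad C_k=\Conv(P_k)\quad(k\in K).
\]
If $Q_R$ meets $P_1$, then $R$ contains some $z_i$, so $P_1\subseteq C_1$. If $Q_R$ meets $P_{k_i}$, then $k_i\notin M_R$, and so $z_i\notin R$. Hence $h_{z_i}>0$ on $C_{k_i}$. Thus every piece of $C_1$ is disjoint from one of the other sets, and $\bigcap_kC_k=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=\lfloor(d-r+2)/5\rfloor$. Since $d-r\ge3$, we have $q\ge(d-r)/7$. Combine $q$ copies of the set in Proposition~\ref{prop:four} by Lemma~\ref{lem:join}, obtaining a set in $\R^{5q-1}$. Then apply Lemma~\ref{lem:lift} with $m=s$ for $\ell=2,\ldots,r$. The result is an $(s,\ldots,s)$-shattered set in dimension $5q+r-2\le d$, with at least $2^{-15}qrs^r\log s\ge 2^{-18}r(d-r)s^r\log s$ points.
\end{proof}

\section{Shrinking lists and the upper bound for $f_r(d,s)$}
We start from the counting principle of Alon and Smorodinsky~\cite{AS}. If $C_1,\ldots,C_r$ have no common point, then every point of $P$ has a forbidden color. A random coloring of $n$ points avoids prescribed forbidden colors with probability at most $e^{-n/r}$. It therefore suffices to describe the forbidden colors with far fewer than $n/r$ bits.

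The direct description uses $r$ halfspaces for each of the $s^r$ tuples of pieces, and about $dr\log s$ bits for each halfspace. We save one factor $r$ by describing each halfspace only on a small set of points. We save another by using a few random combinations of the $r$ halfspaces.

\subsection{Tools and auxiliary results}
The first fact is Farkas' lemma, with the defining inequalities grouped by polytope.

\begin{fact}\label{fact:farkas}
If $A_1,\ldots,A_m\subseteq\R^d$ are possibly empty polytopes with no common point, then there are affine functions $\varphi_1,\ldots,\varphi_m$ such that $\varphi_k\ge0$ on $A_k$ and $\sum_k\varphi_k\equiv-1$.
\end{fact}

The \emph{trace} of an affine function $\varphi$ on a finite set $V\subseteq\R^d$ is $\{p\in V:\varphi(p)<0\}$. By Radon's theorem and the Sauer--Shelah lemma (see~\cite{Matousek}), the number of traces on $V$ is at most $\sum_{i\le d+1}\binom{|V|}i\le(2+|V|/d)^{4d}$. We say that an object \emph{costs $B$ bits} if there are at most $2^B$ possibilities for it, given what has been described before. Concavity of the logarithm gives the following.

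\begin{fact}\label{fact:traces}
Given $N$ subsets of $\R^d$ of total size at most $M$, a choice of $T$ traces on each of them costs $4dTN\log(2+M/(dN))$ bits.
\end{fact}

The next lemma finds a negative coordinate of a vector from the signs of a few linear forms. It is a variant of the precision sampling of Andoni, Krauthgamer and Onak~\cite{AKO}, which Jowhari, Sa\u{g}lam and Tardos~\cite{JST} used for the same task in data streams. We include a proof because we can afford to record only signs.

\begin{lemma}\label{lem:sketch}
For $r\ge2$ and $0<\delta\le1/2$ there is an integer $J=O(\log(r/\delta))$ with the following property. For $j,\ell\in[J]$ and $k\in[r]$, choose $u_{jk}\in(0,1]$ and $\eps_{j\ell k}\in\{-1,1\}$ uniformly and independently. For $v\in\R^r$ put
\[
 y_{j\ell}(v)=\sum_{k=1}^r\eps_{j\ell k}\frac{v_k}{u_{jk}} .
\]
Call $k$ \emph{accepted} if, for some $j$, we have $\eps_{j\ell k}\,y_{j\ell}(v)<0$ for at least $2J/3$ values of $\ell$. If $\sum_kv_k<0$, then with probability at least $1-\delta$ some $k$ is accepted and every accepted $k$ has $v_k<0$.
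\end{lemma}
\begin{proof}
Scale $v$ so that $\sum_k|v_k|=1$. The negative coordinates then have total absolute value at least $1/2$. Fix $j$ and put $w_k=v_k/u_{jk}$. Since $\Pr[|w_k|>t]\le|v_k|/t$, we have
\[
 \mathbb E\min\{w_k^2,16\}=\int_0^42t\Pr[|w_k|>t]\,dt\le8|v_k| .
\]
By Markov's inequality, $\sum_{i\ne k}w_i^2<16$ with probability at least $1/2$. For $v_k<0$, let $E_k$ be the event that this holds and $w_k\le-8$. By independence, $\Pr[E_k]\ge|v_k|/16$. The events $E_k$ are disjoint, so one of them occurs with probability at least $1/32$.

Now condition on all the $u_{jk}$. We have $\eps_{j\ell k}\,y_{j\ell}(v)=w_k+Z_\ell$, where $Z_1,\ldots,Z_J$ are independent and symmetric with variance $\sum_{i\ne k}w_i^2$. If $v_k\ge0$, this expression is negative with probability at most $1/2$. If $E_k$ occurs, then by Chebyshev's inequality and symmetry it is negative with probability at least $7/8$. Both bounds differ from $2/3$ by at least $1/6$. By Hoeffding's inequality, the total failure probability is at most $(31/32)^J+rJe^{-J/18}$. This is at most $\delta$ for a suitable $J=O(\log(r/\delta))$.
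\end{proof}

\subsection{Three rounds of deletions: Proof of Theorem~\ref{thm:upper}}
Let $C$ be a large absolute constant. The constants implicit in $O(\cdot)$ below do not depend on $C$. Put
\[
 \lambda=\log s+\log^3r,\qquad n=\lceil Crds^r\lambda\rceil,\qquad Q=Cr\log s .
\]
Since $\lambda=O(r\log s)$, for large $C$ we have
\begin{equation}\label{eq:param}
 rds^r\le n\le Q^2ds^r,\qquad \log(2+n/d)\le Q,\qquad \log^3Q=O(\lambda\log^3C).
\end{equation}
Suppose, for a contradiction, that a set $P$ of $n$ points in $\R^d$ is $(s,\ldots,s)$-shattered.

Fix a coloring $\chi$, and choose pieces $A_{k,i}$ as in Section~\ref{sec:facts}. For each $p\in P$ fix an index $i(p)$ with $p\in A_{\chi(p),i(p)}$. For each $\sigma\in[s]^r$, Fact~\ref{fact:farkas} gives affine functions $\varphi^\sigma_1,\ldots,\varphi^\sigma_r$ such that
\begin{equation}\label{eq:fan}
 \varphi^\sigma_k\ge0\ \text{ on }A_{k,\sigma_k},\qquad \sum_{k=1}^r\varphi^\sigma_k\equiv-1 .
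\end{equation}

Each point $p$ has a list $L_k(p)\subseteq[s]$ for each color $k$, initially equal to $[s]$. We delete entries in three rounds, and keep a \emph{record} from which all deletions can be reconstructed without knowing $\chi$. We call $p$ \emph{lost} if $i(p)$ is deleted from $L_{\chi(p)}(p)$. Our aim is to empty some list at half of the points, while losing few points.

\paragraph{Round 1: shortening all lists but one.}
Suppose that there are $k\in[r]$, $i\in[s]$ and an affine function $\varphi$, nonnegative on $A_{k,i}$, such that
\begin{equation}\label{eq:step}
 \sum_{p:\ i\in L_k(p),\ \varphi(p)<0}\frac1{|L_k(p)|}\ge dQ^4 .
\end{equation}
Then we record $k$, $i$ and the trace of $\varphi$ on $P$, and delete $i$ from $L_k(p)$ for all $p$ in this trace. We repeat this step as long as possible. No point is lost.

The potential $\sum_{p,k}\sum_{j=1}^{|L_k(p)|}1/j$ is initially at most $2nr\log s\le nQ$, and each step decreases it by the left side of~\eqref{eq:step}. So there are at most $n/(dQ^3)$ steps. By~\eqref{eq:param}, there are at most $1+rs2^{4dQ}\le2^{6dQ}$ options at each step, including the option of stopping. Thus Round~1 costs $6n/Q^2$ bits.

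For the lists at the end of this round, let $a(p)$ be the first color with a longest list at $p$, and put
\[
 m(p)=\prod_{k\ne a(p)}|L_k(p)|,\qquad G=\{p\in P:m(p)\le2Q^4\}.
\]

\begin{claim}\label{claim:half}
$|G|\ge n/2$.
\end{claim}
\begin{poc}
No further step is possible, so~\eqref{eq:step} fails for each triple $(k,\sigma_k,\varphi^\sigma_k)$. Summing these inequalities gives
\begin{equation}\label{eq:stable}
 \sum_{\sigma\in[s]^r}\ \sum_{k=1}^r\ \sum_{p:\ \sigma_k\in L_k(p),\ \varphi^\sigma_k(p)<0}\frac1{|L_k(p)|}\le rs^rdQ^4\le Q^4n .
\end{equation}
If $\sigma\in\prod_kL_k(p)$, then some $\varphi^\sigma_k(p)$ is negative by~\eqref{eq:fan}, so the pair $(\sigma,p)$ contributes at least $1/|L_{a(p)}(p)|$ to this sum. Hence $\sum_pm(p)\le Q^4n$, and the claim follows from Markov's inequality.
\end{poc}

Let $G'$ be the set of points of $G$ whose lists are all nonempty. The next two rounds change only lists at points of $G'$. For $p\in G'$ and $k\ne a(p)$ we have $|L_k(p)|\le2Q^4$.

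\paragraph{Round 2: shortening the longest list.}
For $p\in G'$ and $i\in L_{a(p)}(p)$, let $\sigma(p,i)$ be the tuple whose coordinate $a(p)$ is $i$ and whose coordinate $k$ is $\min L_k(p)$ for each $k\ne a(p)$. Let $U_\sigma$ be the set of $p\in G'$ such that $\sigma=\sigma(p,i)$ for some $i$. These sets are determined by the record, and $\sum_\sigma|U_\sigma|\le sn$.

Take three sets $W_1,W_2,W_3\subseteq[r]$, to be chosen below. Let $W_j(p)$ be whichever of $W_j$ and $[r]\setminus W_j$ does not contain $a(p)$. We keep $i$ in $L_{a(p)}(p)$ if
\begin{equation}\label{eq:keep}
 \sum_{k\in W_j(p)}\varphi_k^{\sigma(p,i)}(p)<0\quad\text{for some }j\in\{1,2,3\},
\end{equation}
and delete it otherwise. We record the sets $W_j$ and, for each $\sigma$, the traces on $U_\sigma$ of the six functions $\sum_{k\in W_j}\varphi^\sigma_k$ and $\sum_{k\notin W_j}\varphi^\sigma_k$. By Fact~\ref{fact:traces} and~\eqref{eq:param}, Round~2 costs
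\[
 3r+24ds^r\log(2+sQ^2)=O(ds^r\lambda\log^3C)
\]
bits. Let $X=|\{p\in P:\chi(p)=a(p)\}|$, and let $V_\sigma$ be the set of $p\in G'$ with $\sigma\in\prod_kL_k(p)$ after this round.

\begin{claim}\label{claim:two}
We have $\sum_\sigma|V_\sigma|\le4Q^{12}n$. Moreover, the sets $W_j$ can be chosen so that at most $X/8$ points are lost in Round~2.
\end{claim}
\begin{poc}
Suppose that $i$ is kept at $p$, and let $\sigma=\sigma(p,i)$. By~\eqref{eq:keep}, $\varphi^\sigma_k(p)<0$ for some $k\ne a(p)$. So $(\sigma,p)$ contributes at least $1/(2Q^4)$ to the sum in~\eqref{eq:stable}. Therefore at most $2Q^8n$ pairs $(p,i)$ are kept. Each of them accounts for $m(p)\le2Q^4$ tuples $\sigma'$ with $p\in V_{\sigma'}$, which proves the first assertion.

Now choose the $W_j$ uniformly and independently. A point $p\in G'$ can be lost only if $\chi(p)=a(p)$. In that case, for $\sigma=\sigma(p,i(p))$ we have $\varphi^\sigma_{a(p)}(p)\ge0$, and so $\sum_{k\ne a(p)}\varphi^\sigma_k(p)<0$. Of any two complementary subsets of $[r]\setminus\{a(p)\}$, at least one thus has a negative sum. The sets $W_j(p)$ are independent uniform subsets of $[r]\setminus\{a(p)\}$, so $p$ is lost with probability at most $1/8$. The second assertion follows by averaging.
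\end{poc}

\paragraph{Round 3: emptying a list.}
Let $\delta=1/(32rQ^{12})$, so that $J=O(\log Q)$ in Lemma~\ref{lem:sketch}. We apply that lemma, with the same random choices, to all the vectors
\[
 \varphi^\sigma(p)=(\varphi^\sigma_1(p),\ldots,\varphi^\sigma_r(p)),\qquad \sigma\in[s]^r,\ p\in V_\sigma .
\]
Let $k(\sigma,p)$ be the first accepted index, or $1$ if there is none. By Claim~\ref{claim:two}, we can fix the random choices so that $\varphi^\sigma_{k(\sigma,p)}(p)<0$ for all but at most $4\delta Q^{12}n=n/(8r)$ pairs $(\sigma,p)$. For all pairs simultaneously, delete $\sigma_k$ from $L_k(p)$, where $k=k(\sigma,p)$. If $\varphi^\sigma_k(p)<0$ then $p\notin A_{k,\sigma_k}$, so at most $n/(8r)$ points are lost in this round.

Each map $p\mapsto y_{j\ell}(\varphi^\sigma(p))$ is affine. We record the signs $\eps_{j\ell k}$ and, for each $\sigma$, the traces on $V_\sigma$ of these $J^2$ maps and of their negatives. This determines every $k(\sigma,p)$, and the numbers $u_{jk}$ need not be recorded. By Fact~\ref{fact:traces} and~\eqref{eq:param}, Round~3 costs
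\[
 rJ^2+8dJ^2s^r\log(2+4Q^{14})=O(ds^r\lambda\log^3C)
\]
bits. For $p\in G'$, every tuple in the product of its lists has had a coordinate deleted. Hence every $p\in G$ now has an empty list. Let $b(p)$ be the first color whose list at $p$ is empty.

\paragraph{Counting the colorings.}
Since $n/r\ge Cds^r\lambda$, for large $C$ the whole record costs
\[
 6n/Q^2+O(ds^r\lambda\log^3C)\le n/(100r)
\]
bits. It determines the triple $(a,G,b)$. Put $Y=|\{p\in G:\chi(p)=b(p)\}|$. Every point counted by $Y$ is lost, so $Y\le X/8+n/(8r)$. Thus every coloring satisfies
\begin{equation}\label{eq:bad}
 X\ge\frac{2n}r\qquad\text{or}\qquad Y\le\frac{3n}{8r}
\end{equation}
for one of at most $2^{n/(100r)}$ triples $(a,G,b)$, each with $|G|\ge n/2$.

On the other hand, fix such a triple and choose $\chi$ uniformly at random. Then $X$ and $Y$ are binomial, with means $n/r$ and at least $n/(2r)$. By Chernoff's bounds, \eqref{eq:bad} has probability at most $e^{-n/(3r)}+e^{-n/(64r)}$. As $n/r\ge C$ is large, this is less than $2^{-n/(100r)}$, a contradiction. Hence $f_r(d,s)\le n$, which proves Theorem~\ref{thm:upper}.\qed

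\section{Many parts in a fixed dimension: Proof of Theorem~\ref{thm:many}}
\subsection{The lower bound}
For $I\subseteq[r]$, we say that $P$ is \emph{shattered by $I$} if for every coloring $P\to[r]$ there are $s$-convex sets $C_k\supseteq P_k$, for $k\in I$, with $\bigcap_{k\in I}C_k=\emptyset$. Such a set is $(s,\ldots,s)$-shattered. Put $w=\lfloor r/(2d)\rfloor$, which we may assume is positive, and $m=w(s-1)$.

We begin on the line, where the order $r^2s$ was found in~\cite{AS}. Partition $\R$ into $m$ intervals, and put $w$ points in each. Let $|I|=2w$. Under any coloring, each interval misses at least $w$ colors of $I$. Assign to the intervals, one at a time, a missing color from $I$, using no color more than $s-1$ times. This is possible because fewer than $w$ colors are exhausted before each step. Let $C_k$ be the complement of the intervals assigned to $k$. These sets are $s$-convex and have no common point, so our $wm$ points are shattered by $I$.

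The next lemma shows that $2w$ colors can share the role that one color plays in Lemma~\ref{lem:lift}.

\begin{lemma}\label{lem:team}
If $P$ is shattered by $I$, and $I'\subseteq[r]\setminus I$ has size $2w$, then the $m$-fold lift of $P$ is shattered by $I\cup I'$.
\end{lemma}
\begin{proof}
We use the notation of Section~\ref{sec:facts}. For the colors in $I$, merge corresponding pieces of the copies $P^1,\ldots,P^m$ by taking convex hulls. By~\eqref{eq:merge}, no point of $\bigcup_jH_j$ is covered by all these colors. It remains to find $s$-convex sets $C_k$, for $k\in I'$, which contain the whole lift and whose intersection lies in $\bigcup_jH_j$.

Split $I'$ into two sets $I_1,I_2$ of size $w$. Assign each $j\in[m]$ to one color of $I_1$ and to one color of $I_2$, so that every color $k\in I'$ receives a set $D_k$ of $s-1$ indices. For $k\in I_1$, cut the sequence $1,\ldots,m$ just before each element of $D_k$. This gives at most $s$ intervals $B$, and we let $C_k$ be the union of the sets $\Conv(\bigcup_{j\in B}P^j)$. For $k\in I_2$, let
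\[
 C_k=\{x:F_j(x)\ge1/2\text{ for all }j\in D_k\}\cup\bigcup_{j\in D_k}H_j .
\]
This set contains the lift by~\eqref{eq:face}.

Let $x\in\bigcap_{k\in I'}C_k$. The colors of $I_1$ force the first coordinate of $x$ to lie in $[j,j+\eps]$ for some $j\in[m]$. The color of $I_1$ that received $j$ shows that $x$ is a convex combination of points of $P^j\cup\cdots\cup P^m$. Comparing first coordinates, we see that the points outside $P^j$ have total weight at most $\eps$. By~\eqref{eq:face}, $F_j(x)\le\eps m^2=1/4$. The color of $I_2$ that received $j$ now forces $x$ into one of the hyperplanes $H_{j'}$.
\end{proof}

Applying Lemma~\ref{lem:team} a total of $d-1$ times, we obtain $wm^d=w^{d+1}(s-1)^d$ points in $\R^d$ that are shattered by a set of $2wd\le r$ colors. This proves the lower bound.

\subsection{The upper bound}
Ge, Shu and Xu~\cite{GSX} use Helly's theorem to pass to tuples of $d+1$ pieces. We apply it inside a hyperplane, where $d$ pieces suffice.

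Let $P\subseteq\R^d$ be an $(s,\ldots,s)$-shattered set of $n$ points, and call the last coordinate of a point its \emph{height}. Fix a coloring $\chi$ and pieces as in Section~\ref{sec:facts}. There are $N=\binom rds^d$ ways to choose $d$ pieces of distinct colors. Consider one choice, and let $K$ be the intersection of the chosen pieces.

If $K\ne\emptyset$, its heights form a closed interval. Let $P^-$ and $P^+$ consist of the points of $P$ whose heights lie below and above this interval. If $K=\emptyset$, put $P^-=P^+=P$. Apply Fact~\ref{fact:farkas} to the $d$ pieces together with $\Conv(P^-)$, and again with $\Conv(P^+)$. This attaches to each of the $d$ pieces two affine functions that are nonnegative on it. At every point of $P^-\cup P^+$, one of these $2d$ functions is negative. We record the traces on $P$ of these functions for all $N$ choices, at a cost of $8d^2N\log(2+n/d)$ bits.

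Call a piece \emph{excluded} at $p\in P$ if one of the functions attached to it is negative at $p$. An excluded piece does not contain $p$.

\begin{claim}
At each $p\in P$, all pieces of some color are excluded.
\end{claim}
\begin{poc}
Otherwise choose, in each color, a piece that is not excluded at $p$. These $r$ pieces have no common point. By Helly's theorem in the horizontal hyperplane through $p$, some $d$ of them have no common point in that hyperplane. For this choice of $d$ pieces we have $p\in P^-\cup P^+$, so one of them is excluded, a contradiction.
\end{poc}

The record therefore determines, for each $p$, a color different from $\chi(p)$. So at most $(r-1)^n$ colorings share a record, and there are at least $e^{n/r}$ records. Hence $n/d\le8rdN\log(2+n/d)$. It follows that $n=O(rd^2N\log(rdN))=O(rd^3N\log(rs))$, which completes the proof of Theorem~\ref{thm:many}.\qed

\section{Concluding remarks}
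Theorem~\ref{thm:main} says that in high dimensions, for $s$ not too small, passing from convex sets to $s$-convex sets multiplies the Tverberg number by $\Theta(s^r\log s)$. Our bounds leave three gaps.

The condition $\log s\ge\log^3r$ comes mainly from Round~3. Some loss is unavoidable with uniformly random colorings already for $s=1$ and $d=1$, since about $r\ln r$ points are needed before every color appears. Removing the condition may therefore require a different way of choosing the partition.

\begin{ques}
Is $f_r(d,s)=O(rds^r\log s)$ for all $r,s\ge2$ and $d\ge 2r-2$?
\end{ques}

For large $s$, Theorems~\ref{thm:lower} and~\ref{thm:upper} differ by a factor of order $d/(d-r)$. For every fixed $\eps>0$ they thus give the right order whenever $d\ge\max\{(1+\eps)r,r+3\}$, but they do not match when $d-r=o(r)$.

\begin{ques}
Is $f_r(d,s)=\Theta(r(d-r)s^r\log s)$ for all $d\ge r+2$, once $s$ is large in terms of $r$ and $d$?
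\end{ques}

Finally, Theorem~\ref{thm:many} determines the exponents of $r$ and $s$, but not the exact order.

\begin{ques}
Is $f_r(d,s)=\Theta_d(r^{d+1}s^d)$, uniformly in $r\ge d$ and $s\ge2$?
\end{ques}

\begin{thebibliography}{99}
\bibitem{AS} N.~Alon and S.~Smorodinsky. Extended VC-dimension, and Radon and Tverberg type theorems for unions of convex sets. arXiv:2506.17777, 2025.
\bibitem{AKO} A.~Andoni, R.~Krauthgamer and K.~Onak. Streaming algorithms from precision sampling. arXiv:1011.1263, 2010.
\bibitem{BK} I.~B\'ar\'any and G.~Kalai. Helly-type problems. \emph{Bull. Amer. Math. Soc.}, 59:471--502, 2022.
\bibitem{CGSWX} W.~Chen, G.~Ge, Y.~Shu, Z.~Wang and Z.~Xu. A Tverberg-type problem of Kalai: Two negative answers to questions of Alon and Smorodinsky, and the power of disjointness. arXiv:2510.20770, 2025.
\bibitem{CKM} M.~Csik\'os, A.~Kupavskii and N.~H. Mustafa. Optimal bounds on the VC-dimension. arXiv:1807.07924, 2018.
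\bibitem{GSX} G.~Ge, Y.~Shu and Z.~Xu. Tverberg's theorem for unions of convex sets: Sharp bounds and colored extensions. arXiv:2607.12449, 2026.
\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.
\bibitem{JST} H.~Jowhari, M.~Sa\u{g}lam and G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. arXiv:1012.4889, 2010.
\bibitem{KS} C.~Keller and S.~Smorodinsky. A colorful extension of VC-dimension and geometric applications. arXiv:2607.10496, 2026.
\bibitem{KMP} A.~Kupavskii, N.~H. Mustafa and J.~Pach. New lower bounds for $\eps$-nets. In \emph{Proc. 32nd International Symposium on Computational Geometry}, 2016.
\bibitem{Matousek} J.~Matou\v{s}ek. \emph{Lectures on Discrete Geometry}. Springer, 2002.
\bibitem{PT} J.~Pach and G.~Tardos. Tight lower bounds for the size of epsilon-nets. arXiv:1012.1240, 2010.
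\bibitem{Tverberg} H.~Tverberg. A generalization of Radon's theorem. \emph{J. London Math. Soc.}, 41:123--128, 1966.
\end{thebibliography}

\end{document}
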